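# Generalized apparent horizons exist in Minkowski space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of [K] asserts that E > |P| for asymptotically flat initial data that satisfy the dominant energy condition and have a nonempty compact boundary with H ≤ |tr_Σ k|. We show that this theorem is false, so it has no proof at full strength. A corrugated torus gives vacuum counterexamples with E = |P| = 0 and with E < 0. We also construct an explicit smooth sphere in Minkowski space with H = |tr_Σ k|, which answers Wald's question in the opposite sense to [K]. Finally, we give a short proof of the part of the theorem that is true, where each boundary component is future trapped throughout or past trapped throughout.

## 1. Introduction

An initial data set (M,g,k) is a smooth, connected, complete Riemannian 3-manifold with compact boundary, together with a symmetric 2-tensor k. Put Π = k − (tr k)g and

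$$16\pi\mu=R+(\operatorname{tr}k)^2-|k|^2,\qquad 8\pi J=\operatorname{div}\Pi .$$

The dominant energy condition is μ ≥ |J|. As in [K], asymptotic flatness means that ∂^l(g−δ) = O(r^{−l−1}) and ∂^l k = O(r^{−l−2}) for l ≤ 2. We write E and P for the ADM energy and momentum.

On a boundary component Σ, let ν be the unit normal pointing into M. Put H = div_Σ ν and θ_± = H ± tr_Σ k. Following Bray and Khuri [BK], Σ is a *generalized trapped surface* if H ≤ |tr_Σ k|, and a *generalized apparent horizon* if H = |tr_Σ k|. Wald asked whether such horizons exist in Minkowski space. In [K] a negative answer is deduced from the following statement.

> **Claim** (the Theorem of [K]). Let (M,g,k) be asymptotically flat with one end and satisfy μ ≥ |J|. If ∂M is nonempty and consists of finitely many compact generalized trapped surfaces, then E > |P|.

### Results

**Theorem A.** *There are one-ended asymptotically flat vacuum initial data with E = |P| = 0 whose boundary is a smooth torus satisfying H < |tr_Σ k| everywhere. They lie in a spacelike slice of Minkowski space. There are also vacuum data with such a boundary and with E < 0, P = 0.*

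So the Claim is false, even if its conclusion is weakened to E ≥ |P|.

**Theorem B.** *There is a smooth entire spacelike graph in Minkowski space, equal to {t = 0} outside a compact set, that contains a smooth embedded sphere with H = |tr_Σ k| everywhere. Here H is taken with respect to the outward normal.*

**Theorem C.** *Let (M,g,k) be asymptotically flat with finitely many ends, satisfy μ ≥ |J|, and have nonempty compact boundary. Suppose that on each boundary component either θ₊ ≤ 0 everywhere or θ₋ ≤ 0 everywhere. Then E > |P| in each end.*

Theorem C contains every case of the Claim in which tr_Σ k does not change sign on any component.

### Previous work and what is new

To my knowledge, Theorems A and B are new. The closest earlier work is the following.

- Eichmair [E] proved that generalized trapped surfaces are enclosed by C^{2,α} generalized apparent horizons. He quotes the Claim for dimension 3+1, and reports an unpublished construction by Galloway of generalized trapped *curves* in dimension 2+1.
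- Carrasco and Mars [CM] disproved the Penrose inequality for generalized apparent horizons. Their examples have positive mass.
- Haesen and Ortega [HO] classified, locally, the rotational surfaces in Minkowski space with null or zero mean curvature vector, and showed how to glue them. The sphere of Theorem B consists of pieces of their types A and B. What is new is that it closes up, bounds in an asymptotically flat spacelike slice, and has H ≥ 0.
- Senovilla [S, §6.2] conjectured that Minkowski space contains no closed spacelike surface whose mean curvature vector is everywhere causal or zero and takes both time orientations. The sphere of Theorem B also disproves this conjecture.

The statement of Theorem C is known. The inequality E ≥ |P| is due to Gibbons–Hawking–Horowitz–Perry [GHHP] and Herzlich [H], following Witten [W]. Strictness has been obtained through the rigidity theory of the positive mass theorem; see [BaC, Remark 11.5], [HKK], [LLU] and [HZ]. The argument in [K] for this case invokes outermost horizons, their topology, a Dirac eigenvalue estimate, and spin structures on tori.

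Our proof of strictness replaces all of this by one elementary lemma about a flow. It uses the closed 1-form attached to a parallel spinor, as in Beig–Chruściel [BeC] and Hirsch–Zhang [HZ]. The idea of flowing the boundary along this form appears, for compact manifolds, in Glöckle [G].

### Graphs in Minkowski space

Let S ⊂ ℝ³ be a smooth closed connected embedded surface, and let Ω be its closed exterior. Let f ∈ C_c^∞(ℝ³) satisfy |∇f| < 1. The graph M = {(f(x),x) : x ∈ Ω} is spacelike for the metric −dt² + dx².

By the Gauss–Codazzi equations, the induced data have μ = J = 0. They equal (δ,0) outside a compact set, so E = |P| = 0.

Let n be the future unit normal of M, with k(v,w) = ⟨∇_v n,w⟩. Let Φ parametrize Σ = ∂M, with induced metric h. Then

$$H=-h^{ab}\langle\partial_a\partial_b\Phi,\nu\rangle,\qquad \operatorname{tr}_\Sigma k=-h^{ab}\langle\partial_a\partial_b\Phi,n\rangle. \tag{1}$$

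Equivalently, the mean curvature vector of Σ is

$$\vec H=\Delta_h\Phi=-H\nu+(\operatorname{tr}_\Sigma k)\,n. \tag{2}$$

We write e_r = (cos φ, sin φ, 0) ∈ ℝ³.

## 2. Proof of Theorem A

A fine corrugation in the time direction makes |tr_Σ k| large, except near its zeros. A spatial corrugation of twice the frequency makes H negative near those zeros.

Let S₀ be the torus with parametrization and outward normal

$$x_0(s,\varphi)=(2+\cos s)e_r+\sin s\,\partial_z,\qquad \nu_0=\cos s\,e_r+\sin s\,\partial_z .$$

Its metric is ds² + (2+cos s)²dφ², and its mean curvature is

$$H_0=1+\frac{\cos s}{2+\cos s}\le\frac43 .$$

Extend the angle s to a tubular neighbourhood of S₀, constant along normal lines. Fix a smooth cutoff ζ that is compactly supported in this neighbourhood and equals 1 near S₀. For a large integer j, let

$$S=\Big\{x_0+\frac{\cos 2js}{2j^2}\,\nu_0\Big\},\qquad f=\frac{4\,\zeta\cos js}{j^2}.$$

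Then S is an embedded torus and |∇f| = O(1/j). The graph construction above therefore gives vacuum data with E = |P| = 0. Their boundary is parametrized by

$$\Phi=x_0+\frac{\cos 2js}{2j^2}\,\nu_0+\frac{4\cos js}{j^2}\,\partial_t .$$

All first and second derivatives of Φ − x₀ are uniformly O(1/j), with one exception:

$$\partial_s^2(\Phi-x_0)=-2\cos(2js)\,\nu_0-4\cos(js)\,\partial_t+O(1/j).$$

In particular the second derivatives of Φ are bounded. The metric h differs from that of S₀ by O(1/j). Also n = ∂_t + O(1/j) and ν = ν₀ + O(1/j), since these normals depend only on the first derivatives of f and Φ. So (1) gives

$$H=H_0+2\cos 2js+O(1/j),\qquad \operatorname{tr}_\Sigma k=-4\cos js+O(1/j).$$

Since 2cos 2js = 4cos² js − 2 ≤ 4|cos js| − 2, we obtain

$$H-|\operatorname{tr}_\Sigma k|\le-\tfrac23+O(1/j).$$

This is negative everywhere when j is large, which proves the first assertion.

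Now fix such a j. Let r be the Euclidean distance from a point on the core circle of the solid torus, so that r ≥ 1/2 on Ω. For −1 < m < 0, give ℝ × Ω the Schwarzschild metric

$$-\Big(\frac{1-m/2r}{1+m/2r}\Big)^2dt^2+\Big(1+\frac m{2r}\Big)^4dx^2 .$$

It is smooth and Ricci flat there. As m → 0 it converges smoothly on compact sets to the Minkowski metric.

Hence, for small |m|, the same graph M is spacelike and its compact boundary still satisfies H < |tr_Σ k|. The induced data are vacuum. Outside a compact set they are the standard time-symmetric Schwarzschild data, so E = m < 0 and P = 0. ∎

## 3. Proof of Theorem B

### The surface

Let d = 1/5. Choose a smooth even function w ≥ 0 that is nonincreasing on [0,∞), equals 1 on [−d/2,d/2], and is positive exactly on (−d,d). Put χ(u) = w(u/2). Then χ = 1 on [−d,d], and χ is positive exactly on (−2d,2d). Define

$$p(u)=\frac12\int_u^\infty e^{-s}w(s)\,ds,\qquad q(u)=p(-u)=\frac12\int_{-\infty}^u e^{s}w(s)\,ds .$$

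For a constant c > 0 we have (p,q) = (c,0) when u ≤ −d, and (p,q) = (0,c) when u ≥ d. Define ρ, T and Z by

$$\rho=e^up+e^{-u}q,\qquad T'=\chi\,(p-q),\qquad Z'=\chi\,(p+q),\qquad T(0)=Z(0)=0 .$$

Then ρ and T are even, Z is odd, and

$$\rho(u)=\frac12\int_{\mathbb R} e^{-|u-s|}w(s)\,ds>0,\qquad \rho'=e^up-e^{-u}q,\qquad \rho''=\rho-w. \tag{3}$$

For |u| < 2d we have Z′ > 0. On each of the two half-lines |u| ≥ 2d, the functions T and Z are constant and ρ = ce^{−|u|}.

So (ρ,Z) is a simple regular curve that ends in two horizontal segments running to the axis. Rotating it and adding the two poles gives a smooth embedded sphere S ⊂ ℝ³, which is flat near the poles. Let Σ be its lift to Minkowski space:

$$\Phi(u,\varphi)=T(u)\,\partial_t+\rho(u)\,e_r+Z(u)\,\partial_z .$$

### The slice

We write T once as a function of Z and once as a function of ρ, and then average the two.

First, T = G(Z) for a function G with G′ = (p−q)/(p+q) ∈ [−1,1]. Near each endpoint of the range of Z, the function G is affine. So it extends to a bounded smooth function on ℝ with |G′| ≤ 1.

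Next we show that

$$\rho'<0\quad\text{and}\quad |T'|\le\tfrac32|\rho'|\qquad\text{for }u>0. \tag{4}$$

For u ≥ d we have ρ′ = −ce^{−u}, and |T′/ρ′| = χe^u ≤ e^{2/5} < 3/2.

For 0 < u ≤ d, put I(u) = ∫₀^u w. By (3), ρ ≤ I(d) everywhere. Since w is nonincreasing, uI(d) ≤ d·I(u). Therefore

$$-\rho'(u)=\int_0^u(w-\rho)\ge(1-d)\,I(u),\qquad |T'(u)|=\int_0^u w(s)\cosh s\,ds\le I(u)\cosh d .$$

As cosh(1/5)/(4/5) < 3/2, this proves (4).

Since ρ and T are even, (4) gives T = F(ρ), where F is smooth on (0,ρ(0)) and |F′| ≤ 3/2. The function F is constant near 0.

Near u = 0 we have w = 1, so ρ = 1 − (1−ρ(0))cosh u and T = 1 − cosh u. Here ρ(0) ≤ d < 1, so F is affine near ρ(0). Thus F extends to a bounded smooth function on [0,∞) with |F′| ≤ 3/2.

The function

$$f_0(x,y,z)=\tfrac12\Big(F\big(\sqrt{x^2+y^2}\big)+G(z)\Big)$$

is smooth and bounded on ℝ³, and it equals T on S. The gradients of its two summands are orthogonal, so

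$$|\nabla f_0|^2\le\tfrac14\big(\tfrac94+1\big)=\tfrac{13}{16}.$$

Multiply f₀ by a compactly supported cutoff that equals 1 near S and has sufficiently small gradient. This gives f ∈ C_c^∞(ℝ³) with |∇f| < 1, whose graph over S is Σ.

### The horizon equation

Near the poles Σ is planar, so H = tr_Σ k = 0 there. Elsewhere we compute with Φ. Since χ = 1 wherever pq ≠ 0,

$$\rho'^2+Z'^2-T'^2=(\rho^2-4pq)+4\chi^2pq=\rho^2 .$$

Hence h = ρ²(du² + dφ²). By (3),

$$\rho^2\vec H=\Phi_{uu}+\Phi_{\varphi\varphi}=T''\partial_t-w\,e_r+Z''\partial_z=
\begin{cases}
c\chi'\,(\partial_t+\partial_z), & u\le -d,\\
-w\,(\cosh u\,\partial_t+e_r-\sinh u\,\partial_z), & |u|\le d,\\
c\chi'\,(-\partial_t+\partial_z), & u\ge d .
\end{cases} \tag{5}$$

In each case this vector is null or zero. So (2) gives |H| = |tr_Σ k|.

It remains to show that H ≥ 0. The vector V = Z′e_r − ρ′∂_z is an outward Euclidean normal of S. Viewed in Minkowski space, it is a spacelike normal of Σ, so V = αν + βn with |β| < |α|. The spatial part of ν points to the exterior of S, so α = ⟨V,ν⟩ > 0.

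Because |tr_Σ k| = |H|, the number $-\langle\vec H,V\rangle=\alpha H+\beta\operatorname{tr}_\Sigma k$ has the same sign as H. Using (5) and the identity p + q = ρ cosh u − ρ′ sinh u, we find

$$-\rho^2\langle\vec H,V\rangle=wZ'+Z''\rho'=
\begin{cases}
w\rho\cosh u, & |u|\le d,\\
c\,\chi'\rho', & |u|\ge d .
\end{cases}$$

Both expressions are nonnegative, since χ and ρ are even and nonincreasing on [0,∞). Thus H = |tr_Σ k| on all of Σ. ∎

By (5), the mean curvature vector is past directed for |u| < d and future directed wherever χ′ ≠ 0. So Σ is also a counterexample to Senovilla's conjecture.

## 4. Proof of Theorem C

Passing to the orientation cover if necessary, we may assume that M is orientable, and hence spin. Choose a locally constant sign σ on ∂M with H + σ tr_Σ k ≤ 0. Fix an end, and suppose for contradiction that E ≤ |P| there.

### 4.1 Witten's argument gives a parallel spinor

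This step is classical [W, PT, GHHP, H]. We include it to show where the hypothesis on the boundary is used.

Take two copies of the spinor bundle of M. Let a tangent vector v act by v(ψ₁,ψ₂) = (v·ψ₁, −v·ψ₂), and put e₀(ψ₁,ψ₂) = (ψ₂,ψ₁). Then v is skew-Hermitian with v² = −|v|². The map e₀ is a parallel Hermitian involution that anticommutes with v.

In an orthonormal frame e₁, e₂, e₃, define

$$D=e_i\nabla_i,\qquad \hat\nabla_i=\nabla_i+\tfrac12k_{ij}e_je_0,\qquad \hat D=e_i\hat\nabla_i=D-\tfrac12(\operatorname{tr}k)e_0 .$$

For a spinor ψ put N = |ψ|² and X_j = ⟨ψ,e_je₀ψ⟩. For unit v, the map ve₀ is a Hermitian involution, so |X| ≤ N.

On ∂M put ε = σνe₀. The boundary condition εψ = ψ gives ⟨X,ν⟩ = σN, and therefore

$$X=\sigma N\nu\quad\text{on }\partial M. \tag{6}$$

Let 𝒞 be the space of smooth compactly supported spinors that satisfy this boundary condition. We use three standard facts.

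1. **Lichnerowicz formula.** The 1-form W⁰(v) = Re⟨ψ,∇_vψ + vDψ⟩ has divergence |∇ψ|² − |Dψ|² + RN/4.

2. **Flux at infinity** [W, PT]. If ψ has constant components in the orthonormalized coordinate frame of an end, then the flux of W⁰ through large coordinate spheres tends to 4πE|ψ|².

3. **Elliptic regularity** [BB, §7]. If φ ∈ L² is orthogonal to $\hat D\mathcal C$, then φ is smooth up to the boundary, $\hat D\varphi=0$, and εφ = φ on ∂M. This applies because ε is a *smooth* Hermitian involution that anticommutes with ν and commutes with vectors tangent to ∂M. Such an involution defines a self-adjoint local elliptic boundary condition.

**The integral inequality.** Put W = W⁰ + ½Π(X,·). Direct expansion gives

$$|\hat\nabla\psi|^2-|\hat D\psi|^2=|\nabla\psi|^2-|D\psi|^2+\Pi_{ij}\operatorname{Re}\langle\nabla_i\psi,e_je_0\psi\rangle+\tfrac14\big(|k|^2-(\operatorname{tr}k)^2\big)N,$$

$$\operatorname{div}\big(\tfrac12\Pi(X,\cdot)\big)=4\pi\langle J,X\rangle+\Pi_{ij}\operatorname{Re}\langle\nabla_i\psi,e_je_0\psi\rangle .$$

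Together with fact 1 and the dominant energy condition, these yield

$$\operatorname{div}W=|\hat\nabla\psi|^2-|\hat D\psi|^2+4\pi\big(\mu N+\langle J,X\rangle\big)\ge|\hat\nabla\psi|^2-|\hat D\psi|^2. \tag{7}$$

On ∂M we have W⁰(ν) = Re⟨ψ,Aψ⟩, where A = νe₁∇₁ + νe₂∇₂ and e₁, e₂ are tangent to ∂M. Since σ is locally constant and e₁(∇₁ν) + e₂(∇₂ν) = −H, we have Aε + εA = −Hε.

So εψ = ψ implies W⁰(ν) = −HN/2. By (6) and Π(ν,ν) = −tr_Σ k,

$$W(\nu)=-\tfrac12(H+\sigma\operatorname{tr}_\Sigma k)N\ge0. \tag{8}$$

Choose a constant unit spinor ψ_∞ with Pe₀ψ_∞ = −|P|ψ_∞. Let ψ₀ be a smooth spinor that equals ψ_∞ far out in the chosen end and vanishes outside that end and near ∂M. By fact 2 and the definition of P, the flux of W at infinity for ψ₀ is 4π(E−|P|).

Now integrate (7), using (8) and recalling that ν points into M. For all ξ ∈ 𝒞 we get, in L² norms,

$$\|\hat\nabla\xi\|\le\|\hat D\xi\|,\qquad \|\hat\nabla(\psi_0+\xi)\|^2\le\|\hat D(\psi_0+\xi)\|^2+4\pi(E-|P|). \tag{9}$$

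These norms are finite because $\hat\nabla\psi_0=O(r^{-2})$.

**A Poincaré inequality.** Extend r to a smooth positive function on M. We claim that

$$\|\xi/r\|\le C\|\hat\nabla\xi\|\qquad\text{for }\xi\in\mathcal C. \tag{10}$$

On {r ≥ L}, apply Hardy's inequality ∫_L^∞ y² dr ≤ 4∫_L^∞ r²y′² dr to y = |ξ| along coordinate rays. We have $|d|\xi||\le|\hat\nabla\xi|+Cr^{-2}|\xi|$, and the last term is absorbed when L is large. This bounds ξ/r on {r ≥ L}.

Suppose the bound failed on the compact connected set {r ≤ 2L}. Rellich's theorem would then give a nonzero $\hat\nabla$-parallel spinor there that vanishes on {L ≤ r ≤ 2L}. This is impossible: a parallel H¹ spinor is smooth, and it is determined by its value at one point. So (10) holds.

**Existence.** Let φ ∈ L² be orthogonal to $\hat D\mathcal C$. Let η_L be compactly supported cutoffs with η_L = 1 on {r ≤ L} and |dη_L| ≤ C/L. By fact 3, η_Lφ ∈ 𝒞. Then (9) and (10) give

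$$\|\eta_L\varphi/r\|\le C\|\hat D(\eta_L\varphi)\|\le C'L^{-1}\|\varphi\|\to0 .$$

So φ = 0, and $\hat D\mathcal C$ is dense in L².

Choose ξ_j ∈ 𝒞 with $\hat D\xi_j\to-\hat D\psi_0$ in L². By (9) and (10), the ξ_j converge to some ξ in the norm $\|\xi/r\|+\|\hat\nabla\xi\|$.

The spinor ψ = ψ₀ + ξ satisfies the boundary condition, by continuity of the trace. It is nonzero, because ψ₀/r ∉ L². By (9),

$$\|\hat\nabla\psi\|^2\le4\pi(E-|P|)\le0 .$$

Thus ψ is parallel. In particular it is smooth up to the boundary and nowhere zero.

### 4.2 The boundary rules out a parallel spinor

**Lemma.** *Let M be a connected complete Riemannian manifold with nonempty compact boundary. Let ω be a smooth closed 1-form that vanishes on T∂M and satisfies 0 < inf|ω| ≤ sup|ω| < ∞. Then ω = ±dτ for a smooth function τ ≥ 0 on M.*

*Proof.* The vector field Y = ω^♯/|ω|² is bounded and transverse to ∂M. After changing the sign of ω if necessary, Y points into M along some boundary component Σ.

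Let U be the set of points reached from Σ by forward flow lines of Y, and let τ ≥ 0 be the time taken. By transversality, flow lines meet ∂M only at their endpoints, U is open in M, and τ is well defined and smooth on U.

Since ω is closed and ω(Y) = 1, the flow preserves ω. As ω vanishes on TΣ, it vanishes on the level sets of τ. Hence ω = dτ on U.

Suppose U ≠ M. Take a smooth path from Σ that leaves U, and let y be its first point outside U. Before y, the function τ is bounded along the path, because |dτ| is bounded. So there are flow lines of bounded duration and speed from the compact set Σ to points converging to y. By the Arzelà–Ascoli theorem, a subsequence converges to a flow line from Σ to y. Then y ∈ U, a contradiction. ∎

We apply the lemma to ω = X^♭. Differentiating N and X, and using ∇_iψ = −½k_{ij}e_je₀ψ, gives

$$\nabla_iX_j=-Nk_{ij},\qquad \nabla_iN=-k_{ij}X_j. \tag{11}$$

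So ω is closed and N² − |X|² is constant. By (6), this constant is zero and ω vanishes on T∂M. Hence |ω| = N > 0.

By (11), |d log N| ≤ |k| = O(r^{−2}). So N lies between two positive constants. The lemma now gives ω = ±dτ with τ ≥ 0.

By (11) again, the second coordinate derivatives of τ are O(r^{−2}) in the chosen end. So the coordinate gradient of τ converges along each ray, and its oscillation on the sphere of radius r is O(1/r). It therefore tends to a single vector a at infinity, and a ≠ 0 because inf N > 0.

Then τ → −∞ along the ray in the direction −a. This contradicts τ ≥ 0 and proves Theorem C. ∎

## 5. Where the argument of [K] fails

The proof in [K] imposes the condition νe₀ψ = ±ψ on the sets {θ_± ≤ 0} ⊂ ∂M. It then quotes the existence theory for elliptic boundary value problems.

Suppose that neither inequality holds throughout some boundary component. Then no continuous sign σ satisfies H + σ tr_Σ k ≤ 0 on that component, so the involution ε must jump. Fact 3 no longer applies. A coercive estimate alone gives uniqueness and closed range, but it does not give existence.

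This gap cannot be repaired. The solution asserted in [K] would satisfy inequality (6) of that paper, which reads $\|\hat\nabla\psi\|^2\le4\pi(E-|P|)$. For the second data set of Theorem A, the right side is negative.
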